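\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cs}{\mathscr{C}^T}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\ux}{\underline{x}}
\newcommand{\eps}{\varepsilon}
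\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{Large deviations for diffusive Riesz flows\\ without commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hess-Childs' large deviation theorem for Brownian particles on the torus with repulsive Riesz interactions of order $\s\in[0,d-2)$. The hypotheses and the rate function are unchanged. We obtain the upper bound, the partial lower bound for $\s>0$, the full large deviation principle (LDP) for $\s=0$, and the local LDP in the modulated energy. The original proof rests on renormalized commutator estimates. We replace them by lower semicontinuity, using that the It\^o correction to the energy is more singular than the kernels that need to be controlled.
\end{abstract}

\section{Introduction}

Fix $d\geq3$, $\s\in[0,d-2)$, and $\sigma,T>0$. This paper concerns $N$ particles on $\T^d=\R^d/\Z^d$ that start from deterministic positions $\ux_N^0=(x_1^0,\dots,x_N^0)$ and obey
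\begin{equation}\label{eq:SDE}
\mathrm{d}x_i^t=-\frac1N\sum_{j\neq i}\nabla\g(x_i^t-x_j^t)\dd t+\sqrt{2\sigma}\dd w_i^t,\qquad 1\leq i\leq N.
\end{equation}
The $w_i$ are independent Brownian motions. The periodic Riesz potential $\g$ has the singularity $|x|^{-\s}$ if $\s>0$ and $-\log|x|$ if $\s=0$. Hess-Childs~\cite{HC} proved large deviation bounds at speed $N$ for the \emph{empirical trajectory}
\[
\mu_N:t\mapsto\mu_N^t=\frac1N\sum_{i=1}^N\delta_{x_i^t},\qquad t\in[0,T].
\]
These are Theorems~\ref{thm:LDP} and~\ref{thm:local} below. Our purpose is to prove both by elementary means. No result of~\cite{HC} is assumed.

\subsection{Background}

For regular interactions, the LDP for $\mu_N$ is due to Dawson and G\"artner~\cite{DG}. Potentials milder than the logarithm are treated in~\cite{HHMT}. For logarithmic interactions at fixed temperature, Fontbona~\cite{Fon} studied repulsive particles on the line, and Chen and Ge~\cite{CG} studied vortices on $\T^2$. The latter paper restricts the rate function to trajectories with finite energy and dissipation.

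The proof in~\cite{HC} combines this restriction with the modulated energy of Duerinckx~\cite{Due} and Serfaty~\cite{Ser}, which Rosenzweig and Serfaty~\cite{RS} had adapted to~\eqref{eq:SDE}. Its analytic core, used for both the upper and the lower bound, is a periodic version of the renormalized commutator estimate of~\cite{Ser,NRS}. That estimate is proved with the Caffarelli--Silvestre extension, the fractional Leibniz rule, smearing of point charges, and bounds on small-scale interactions. Sharper commutator estimates have since appeared~\cite{RS2,HCRS}. The one in~\cite{HCRS} covers the sub-Coulomb range, and relies on a truncation of the potential and on Kato--Ponce inequalities. We show that the large deviation theorem needs no estimate of this kind.

\subsection{Setup}

Write $|x|$ for the distance from $x\in\T^d$ to the origin, with $|0|^{-q}=+\infty$ for $q>0$. The compact space $\Pc(\T^d)$ of probability measures carries the Wasserstein-1 distance, denoted by $\dist$. The space $\Cs:=C([0,T],\Pc(\T^d))$ carries the corresponding uniform distance.

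For $0\leq q<d$, the periodic Riesz potential $\g^{(q)}$ has mean zero and Fourier coefficients $\mathsf{c}_q(2\pi|k|)^{q-d}$ for $k\neq0$. We use the following classical description, see~\cite{HSSS}. The function $\g^{(q)}$ is even, integrable and smooth on $\T^d\setminus\{0\}$, and for the usual choice of $\mathsf{c}_q>0$,
\begin{equation}\label{eq:local-form}
\g^{(q)}(x)-\big(|x|^{-q}\mathbf{1}_{q>0}-\log|x|\,\mathbf{1}_{q=0}\big)\quad\text{is smooth near }0.
\end{equation}
Put $\g:=\g^{(\s)}$. Differentiating~\eqref{eq:local-form} and using $\s<d-2$ gives, for $x\neq0$,
\begin{equation}\label{eq:g}
|\g|+|\nabla\g|\leq C|x|^{-\s-1},\qquad|\nabla^2\g|\leq C|x|^{-\s-2},\qquad-\Delta\g\geq C^{-1}|x|^{-\s-2}-C.
\end{equation}
In particular $\g\in W^{2,1}(\T^d)$. Both $\g$ and $-\Delta\g$ are bounded below, and we give them the value $+\infty$ at the origin. For a Lipschitz vector field $v$, the symmetric kernel $\K_v(x,y):=(v(x)-v(y))\cdot\nabla\g(x-y)$ satisfies, for $x\neq y$,
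\begin{equation}\label{eq:K}
|\K_v(x,y)|\leq C\|\nabla v\|_{L^\infty}|x-y|^{-\s}\leq C\|\nabla v\|_{L^\infty}\big(\g(x-y)+C\big).
\end{equation}

Square brackets denote integration off the diagonal: for a kernel $W$ and a signed measure $m$,
\[
W[m]:=\iint_{x\neq y}W(x,y)\dd m(x)\dd m(y).
\]
A function $f$ on $\T^d$ is identified with the kernel $f(x-y)$. A \emph{configuration} $\ux_N$ always consists of $N$ distinct points, and $\mu_N$ also denotes its empirical measure. Its \emph{modulated energy} relative to a bounded probability density $\nu$ is
\begin{equation}\label{eq:F}
F_N(\ux_N,\nu):=\g[\mu_N-\nu]=\g[\mu_N]-2\langle\mu_N,\g*\nu\rangle+\langle\nu,\g*\nu\rangle.
\end{equation}

The \emph{energy} $\Ec(\rho):=\iint\g\dd\rho^{\otimes2}$ and the \emph{enstrophy} $\Dc(\rho):=\iint(-\Delta\g)\dd\rho^{\otimes2}$ of $\rho\in\Pc(\T^d)$ include the diagonal. For $\mu\in\Cs$ let
\[
Q(\mu):=\sup_{t\leq T}\Big\{\Ec(\mu^t)+2\sigma\int_0^t\Dc(\mu^\tau)\dd\tau\Big\},\qquad
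Q^\circ(\mu):=\sup_{t\leq T}\Big\{\g[\mu^t]+2\sigma\int_0^t(-\Delta\g)[\mu^\tau]\dd\tau\Big\}.
\]
If $Q(\mu)<\infty$, then no $\mu^t$ has an atom, and $Q^\circ(\mu)=Q(\mu)$. When $Q^\circ(\mu)<\infty$ and $\phi\in C^\infty([0,T]\times\T^d)$, the bound~\eqref{eq:K} allows us to define
\begin{align*}
S(\mu,\phi)&:=\langle\mu^T,\phi^T\rangle-\langle\mu^0,\phi^0\rangle-\int_0^T\Big(\big\langle\mu^t,\partial_t\phi^t+\sigma|\nabla\phi^t|^2\big\rangle+G(\mu^t,\phi^t)\Big)\dd t,\\
G(\rho,\psi)&:=\sigma\langle\rho,\Delta\psi\rangle-\tfrac12\K_{\nabla\psi}[\rho].
\end{align*}
Finally, $J(\mu):=\sup_\phi S(\mu,\phi)\geq0$.

\subsection{Main results}

The following hypothesis is in force for the whole paper.

\begin{assumption}\label{ass}
The measure $\gamma\in\Pc(\T^d)$ has a bounded density, and the initial configurations satisfy $F_N(\ux_N^0,\gamma)\to0$.
\end{assumption}

The rate function and the class of trajectories in~\cite{HC} are
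\begin{gather*}
I_\gamma(\mu):=\begin{cases}
\max\big\{J(\mu),\frac1{2\sigma}\big(Q(\mu)-\Ec(\gamma)\big)\big\}&\text{if }\mu^0=\gamma\text{ and }Q(\mu)<\infty,\\
+\infty&\text{otherwise},
\end{cases}\\
\A:=\Big\{\mu\in\Cs:\int_0^T\big\||\nabla|^{-\beta}\mu^t\big\|_{L^p}^3\dd t<\infty\Big\},\qquad\beta:=\frac{d-\s-1}2,\quad p:=\frac{6d}{3d-\s-1}.
\end{gather*}
Here $|\nabla|^{-\beta}$ is the Fourier multiplier $(2\pi|k|)^{-\beta}\mathbf{1}_{k\neq0}$.

\begin{theorem}[{\cite[Theorem 1.3]{HC}}]\label{thm:LDP}
Under Assumption~\ref{ass}:
\begin{enumerate}
\item\label{it:good} The sublevel sets of $I_\gamma$ are compact.
\item\label{it:upper} Every closed set $\Gamma\subset\Cs$ satisfies
\[
\limsup_{N\to\infty}\frac1N\log\P(\mu_N\in\Gamma)\leq-\inf_\Gamma I_\gamma.
\]
\item\label{it:lower} Every open set $O\subset\Cs$ satisfies
\[
\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\geq\begin{cases}-\inf_{O\cap\A}I_\gamma&\text{if }\s>0,\\-\inf_OI_\gamma&\text{if }\s=0.\end{cases}
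\]
\end{enumerate}
\end{theorem}

\begin{remark}
For every $\s$ we prove the lower bound $-\inf_{O\cap\B}I_\gamma$, where
\begin{equation}\label{eq:B}
\B:=\Big\{\mu\in\Cs:\int_0^T\!\!\int(U_{\mu^t})^2\dd\mu^t\dd t<\infty\Big\},\qquad U_\rho(x):=\int|x-y|^{-\s-1}\dd\rho(y).
\end{equation}
This class contains $\A$, and it contains $\{I_\gamma<\infty\}$ when $\s=0$. Like~\cite{HC}, we do not obtain an unrestricted lower bound for $\s>0$.
\end{remark}

\begin{theorem}[{\cite[Theorem 1.6]{HC}}]\label{thm:local}
Under Assumption~\ref{ass}, let $\mu\in\Cs\cap L^\infty([0,T],L^\infty(\T^d))$ with $\mu^0=\gamma$. Then
\[
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\frac1N\log\P\Big(\sup_{t\leq T}F_N(\ux_N^t,\mu^t)<\eta\Big)=-J(\mu),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{theorem}

\begin{remark}
The condition $\mu^0=\gamma$ is implicit in~\cite{HC}. If it fails, the event above is empty for small $\eta$ and large $N$, by Lemma~\ref{lem:coercive}.
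\end{remark}

\subsection{Overview}

As in~\cite{HC}, the frame is that of Kipnis and Olla~\cite{KO}: exponential martingales give the upper bound, and a change of measure gives the lower bound. From~\cite{HC} we also keep the exponential energy estimate, the pathwise Gr\"onwall argument for $F_N$, and the choice of approximating trajectories. We change the three steps in which the singularity causes difficulty.

\subsubsection*{Passing to the limit in $S$}
The kernel $\K_v$ is of order $|x-y|^{-\s}$, while $-\Delta\g$ is positive and of order $|x-y|^{-\s-2}$ near the diagonal. Adding any positive multiple of $-\Delta\g$ to $\K_v$ therefore gives a lower semicontinuous functional, by the truncation argument familiar from Gibbs measures~\cite{BG}. The energy estimate lets us send the multiple to zero. In~\cite{HC} truncation is applied to $Q$, and $S$ is handled by commutator estimates. Related uses of dissipation to control a kernel near the diagonal appear in work on propagation of chaos~\cite{FHM,LL}.

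\subsubsection*{The mean-field limit}
The evolution of $F_N$ contains the term $(\K_v+2\sigma\Delta\g)[\mu_N-\nu]$. In~\cite{RS,HC} its two parts are estimated separately. We keep them together. For measures of finite enstrophy, the viscous part absorbs the derivative lost in the transport part, as in the classical weak--strong uniqueness argument for the Navier--Stokes equations. No cancellation is needed. The same semicontinuity lemma then transfers the inequality to point masses. This gives no rate in $N$, unlike~\cite[Proposition 5.2]{HC}, but neither theorem requires one.

\subsubsection*{Approximation}
In~\cite{HC}, the quantity $\int|\nabla\g*\mu|^2\dd\mu$ is defined as a trilinear form on Sobolev spaces. Using that $\mu$ is a positive measure, we show that it is an absolutely convergent integral for trajectories in $\A$. The approximation step then follows from Jensen's inequality and dominated convergence.

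\subsubsection*{Layout}
Section~\ref{sec:energy} contains the energy estimate and Section~\ref{sec:lsc} the semicontinuity arguments. Sections~\ref{sec:upper}, \ref{sec:mf} and~\ref{sec:lower} treat the upper bound, the mean-field limit and the lower bounds. Appendix~\ref{app} verifies a few elementary facts about the heat regularization of $\g$.

\subsection{Notation}
\begin{itemize}
\item Constants $C$ may depend on $d,\s,\sigma,T$. Subscripts indicate any further dependence.
\item For $R\geq1$, $\Pc_R$ is the closed set of $\nu\in\Pc(\T^d)$ with density at most $R$.
\item $\|m\|_{\dot H^r}^2:=\sum_{k\neq0}(2\pi|k|)^{2r}|\widehat m(k)|^2$.
\item $\Phi^\eps$ is the kernel of $e^{\eps\sigma\Delta}$ on $\T^d$, and $\g_\eps:=\Phi^\eps*\g$.
\item $(\psi_j)_{j\geq1}$ is a fixed sequence of smooth functions that is dense in $C(\T^d)$. By the Arzel\`a--Ascoli theorem, a subset of $\Cs$ is relatively compact if, for each $j$, the functions $t\mapsto\langle\mu^t,\psi_j\rangle$ are equicontinuous as $\mu$ ranges over it.
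\end{itemize}

\section{Well-posedness and the energy estimate}\label{sec:energy}

Let $M$ be a continuous local martingale with $M^0=0$, and let $\theta>0$. The maximal inequality for the positive supermartingale $\exp(\theta M-\frac{\theta^2}2\langle M\rangle)$ reads
\begin{equation}\label{eq:mart}
\P\Big(\sup_{t\leq T}\big(M^t-\tfrac\theta2\langle M\rangle^t\big)\geq r\Big)\leq e^{-\theta r},\qquad r\in\R.
\end{equation}
We also need the known fact that $F_N$ controls weak convergence. A short proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:coercive}
Given $R\geq1$ and $\delta>0$, there are $\eta>0$ and $N_0$ such that $\dist(\mu_N,\nu)<\delta$ whenever $N\geq N_0$, $\nu\in\Pc_R$ and $F_N(\ux_N,\nu)<\eta$.
\end{lemma}

Since $\g*\gamma$ is continuous, this lemma, Assumption~\ref{ass} and~\eqref{eq:F} give
\begin{equation}\label{eq:initial}
\mu_N^0\to\gamma\qquad\text{and}\qquad\g[\mu_N^0]\to\Ec(\gamma).
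\end{equation}

\begin{proposition}\label{prop:energy}
Equation~\eqref{eq:SDE} has a unique strong solution on $[0,T]$, and almost surely no two particles collide. For every $L\in\R$,
\begin{equation}\label{eq:energy}
\limsup_{N\to\infty}\frac1N\log\P\big(Q^\circ(\mu_N)>L\big)\leq-\frac{L-\Ec(\gamma)}{2\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
The function $H_N(\ux_N):=\g[\mu_N]$ and the drift are smooth on the open set of configurations. The sublevel sets of $H_N$ are compact and exhaust this set. Hence there is a unique strong solution up to each time $\tau_n:=\inf\{t:H_N(\ux_N^t)\geq n\}$. Set
\[
f_i:=\frac1N\sum_{j\neq i}\nabla\g(x_i-x_j),\qquad\text{so that}\qquad\nabla_{x_i}H_N=\frac2Nf_i,\qquad\sum_i\Delta_{x_i}H_N=2(\Delta\g)[\mu_N].
\]
Let $\mathrm{d}M=\frac{2\sqrt{2\sigma}}N\sum_if_i\cdot\mathrm{d}w_i$. Then $\frac N{4\sigma}\mathrm{d}\langle M\rangle=\frac2N\sum_i|f_i|^2\dd t$, and It\^o's formula gives, for $t\leq\tau_n$,
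\begin{equation}\label{eq:ito-energy}
\g[\mu_N^t]+2\sigma\int_0^t(-\Delta\g)[\mu_N^\tau]\dd\tau=\g[\mu_N^0]+M^t-\frac N{4\sigma}\langle M\rangle^t.
\end{equation}
If $\tau_n\leq T$, the left side is at least $n-C$ at time $\tau_n$. Applying~\eqref{eq:mart} with $\theta=N/(2\sigma)$ to the stopped martingale shows that $\P(\tau_n\leq T)\to0$ as $n\to\infty$. So there are no collisions, and~\eqref{eq:ito-energy} holds on $[0,T]$. Now~\eqref{eq:mart} and~\eqref{eq:initial} give~\eqref{eq:energy}.
\end{proof}

For later use, note that~\eqref{eq:K} and the lower bounds on $\g$ and $-\Delta\g$ give, for smooth $\psi$,
\begin{equation}\label{eq:apriori}
Q^\circ(\mu)\leq L\quad\Longrightarrow\quad\Big|\int_0^T(-\Delta\g)[\mu^t]\dd t\Big|\leq C_L\quad\text{and}\quad\sup_{t\leq T}|G(\mu^t,\psi)|\leq C_{\psi,L}.
\end{equation}

\section{Semicontinuity of \texorpdfstring{$Q$, $S$, and $I_\gamma$}{Q, S, and I}}\label{sec:lsc}

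This section treats empirical measures and atomless measures together. The next lemma is the only tool we use to pass to the limit in their singular self-interactions.

\subsection{Semicontinuity of \texorpdfstring{$Q$ and $S$}{Q and S}}

\begin{lemma}\label{lem:lsc}
Let $W:(\T^d)^2\to(-\infty,+\infty]$ be continuous. If $\rho_n\to\rho$ in $\Pc(\T^d)$ and $\rho_n^{\otimes2}(\{x=y\})\to0$, then
\[
\liminf_{n\to\infty}W[\rho_n]\geq\iint_{(\T^d)^2}W\dd\rho^{\otimes2}.
\]
\end{lemma}

\begin{proof}
For $A>0$ the kernel $W\wedge A$ is bounded and continuous, and
\[
W[\rho_n]\geq\iint(W\wedge A)\dd\rho_n^{\otimes2}-A\,\rho_n^{\otimes2}(\{x=y\}).
\]
Let $n\to\infty$, and then let $A\to\infty$ by monotone convergence.
\end{proof}

The diagonal has mass $0$ for an atomless measure and $1/N$ for the empirical measure of a configuration.

\begin{proposition}\label{prop:lsc}
Let $\rho_n\to\mu$ in $\Cs$. Suppose that $Q^\circ(\rho_n)\leq L$ for all $n$, and that $(\rho_n^t)^{\otimes2}(\{x=y\})\to0$ for all $t$. Then $Q(\mu)\leq L$, and $\liminf_nS(\rho_n,\phi)\geq S(\mu,\phi)$ for every smooth $\phi$.
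\end{proposition}

\begin{proof}
Lemma~\ref{lem:lsc} for $\g$ and $-\Delta\g$, together with Fatou's lemma in time, gives $Q(\mu)\leq L$.

All terms of $S$ are continuous on $\Cs$ except $\frac12\int_0^T\K_{\nabla\phi^t}[\mu^t]\dd t$. Fix $\theta>0$. By~\eqref{eq:g} and~\eqref{eq:K}, the kernel $W^t:=\K_{\nabla\phi^t}-\theta\Delta\g$ tends to $+\infty$ at the diagonal and is bounded below uniformly in $t$. Lemma~\ref{lem:lsc} and Fatou's lemma give $\liminf_n\int_0^TW^t[\rho_n^t]\dd t\geq\int_0^TW^t[\mu^t]\dd t$. By~\eqref{eq:apriori}, therefore,
\[
\liminf_{n\to\infty}\int_0^T\K_{\nabla\phi^t}[\rho_n^t]\dd t\geq\int_0^T\K_{\nabla\phi^t}[\mu^t]\dd t-2\theta C_L.
\]
Let $\theta\to0$.
\end{proof}

\subsection{Compactness of the sublevel sets}

We recall the duality argument of~\cite{DG}.

\begin{lemma}\label{lem:drift}
If $I_\gamma(\mu)<\infty$, there is a Borel vector field $b$ with $\int_0^T\!\int|b^t|^2\dd\mu^t\dd t\leq4\sigma J(\mu)$ such that, for all $\psi\in C^\infty(\T^d)$ and $0\leq r\leq t\leq T$,
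\begin{equation}\label{eq:weak}
\langle\mu^t-\mu^r,\psi\rangle=\int_r^t\Big(G(\mu^\tau,\psi)+\langle\mu^\tau,b^\tau\cdot\nabla\psi\rangle\Big)\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
Write $S(\mu,\phi)=\mathcal L(\phi)-\sigma\|\nabla\phi\|^2$, where $\mathcal L$ is linear and the norm is that of $L^2(\mathrm{d}\mu^t\dd t)$. Since $S(\mu,\theta\phi)\leq J(\mu)$ for all $\theta\in\R$, we have $\mathcal L(\phi)^2\leq4\sigma J(\mu)\|\nabla\phi\|^2$. The Riesz representation theorem gives $b$ with the stated bound and $\mathcal L(\phi)=\int_0^T\langle\mu^t,b^t\cdot\nabla\phi^t\rangle\dd t$. Taking $\phi^t(x)=\chi(t)\psi(x)$ identifies the distributional derivative of the continuous function $t\mapsto\langle\mu^t,\psi\rangle$, and~\eqref{eq:weak} follows.
\end{proof}

\begin{proof}[Proof of Item~\ref{it:good} in Theorem~\ref{thm:LDP}]
Let $\ell\geq0$ and $L=\Ec(\gamma)+2\sigma\ell$. The set
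\begin{equation}\label{eq:sublevel}
\{I_\gamma\leq\ell\}=\big\{\mu:\mu^0=\gamma,\ Q(\mu)\leq L,\ S(\mu,\phi)\leq\ell\text{ for all }\phi\big\}
\end{equation}
is closed by Proposition~\ref{prop:lsc}. On this set, \eqref{eq:weak}, \eqref{eq:apriori} and the Cauchy--Schwarz inequality give
\[
|\langle\mu^t-\mu^r,\psi\rangle|\leq C_{\psi,L}(t-r)+\|\nabla\psi\|_{L^\infty}\sqrt{4\sigma\ell(t-r)}.
\]
It is therefore compact.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We prove exponential tightness and then a local estimate. Both come from It\^o's formula for a smooth function $\phi$. Since $\nabla\g$ is odd, $\frac1N\sum_i\nabla\phi(x_i)\cdot f_i=\frac12\K_{\nabla\phi}[\mu_N]$. Hence there is a martingale $M_\phi$, started at zero, with
\begin{equation}\label{eq:ito-linear}
\mathrm{d}\langle\mu_N^t,\phi^t\rangle=\big(\langle\mu_N^t,\partial_t\phi^t\rangle+G(\mu_N^t,\phi^t)\big)\dd t+\mathrm{d}M_\phi^t,\qquad\mathrm{d}\langle M_\phi\rangle^t=\frac{2\sigma}N\langle\mu_N^t,|\nabla\phi^t|^2\rangle\dd t.
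\end{equation}

\subsection{Exponential tightness}

\begin{proposition}\label{prop:tight}
For each $\ell>0$ there is a compact set $\mathscr K\subset\Cs$ with $\limsup_N\frac1N\log\P(\mu_N\notin\mathscr K)\leq-\ell$.
\end{proposition}

\begin{proof}
Divide $[0,T]$ into $n$ equal intervals. On each of them, $\langle M_{\psi_j}\rangle$ increases by at most $V:=C_j/(Nn)$. Let $E_{j,n}$ be the event that, on one of these intervals, $M_{\psi_j}$ moves by more than $n^{-1/4}$ from its value at the left endpoint. Apply~\eqref{eq:mart} to the increments of $\pm M_{\psi_j}$, with $\theta=n^{-1/4}/V$ and $r=n^{-1/4}/2$. This gives
\[
\P(E_{j,n})\leq2n\exp\big(-N\sqrt n/(2C_j)\big).
\]
Choose $n_j$ so large that $\sum_{n\geq n_j}\P(E_{j,n})\leq2^{-j}e^{-N\ell}$ for all $N$.

Let $L=\Ec(\gamma)+2\sigma\ell$. Suppose that $Q^\circ(\mu_N)\leq L$ and that no $E_{j,n}$ with $n\geq n_j$ occurs. By~\eqref{eq:ito-linear} and~\eqref{eq:apriori}, for all $j$ and $n\geq n_j$, the oscillation of $\langle\mu_N^t,\psi_j\rangle$ on each of the $n$ intervals is at most $C_{\psi_j,L}T/n+2n^{-1/4}$. These bounds define a relatively compact subset of $\Cs$. Its closure $\mathscr K$ satisfies $\P(\mu_N\notin\mathscr K)\leq e^{-N\ell}+\P(Q^\circ(\mu_N)>L)$, and~\eqref{eq:energy} concludes the proof.
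\end{proof}

\subsection{The local estimate}

\begin{proposition}\label{prop:upper}
If $0<\ell<I_\gamma(\mu)$, then some open ball $B$ centered at $\mu$ satisfies $\limsup_N\frac1N\log\P(\mu_N\in B)\leq-\ell$.
\end{proposition}

\begin{proof}
Let $L=\Ec(\gamma)+2\sigma\ell$. By~\eqref{eq:sublevel}, there is a smooth $\phi$ for which the conditions
\begin{equation}\label{eq:three}
\mu^0=\gamma,\qquad Q(\mu)\leq L,\qquad S(\mu,\phi)\leq\ell
\end{equation}
do not all hold. Let $\mathscr G_N$ be the set of empirical trajectories $\rho$ of $N$ non-colliding paths started at $\ux_N^0$ such that $Q^\circ(\rho)\leq L$ and $S(\rho,\phi)\leq\ell$. If elements of $\mathscr G_N$ converged to $\mu$ along a sequence $N\to\infty$, then~\eqref{eq:initial} and Proposition~\ref{prop:lsc} would give~\eqref{eq:three}. So some ball $B$ centered at $\mu$ is disjoint from $\mathscr G_N$ for all large $N$. For such $N$,
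\[
\P(\mu_N\in B)\leq\P\big(Q^\circ(\mu_N)>L\big)+\P\big(S(\mu_N,\phi)>\ell\big).
\]
The first term is bounded by~\eqref{eq:energy}. By~\eqref{eq:ito-linear} we have $S(\mu_N,\phi)=M_\phi^T-\frac N2\langle M_\phi\rangle^T$, so~\eqref{eq:mart} bounds the second term by $e^{-N\ell}$.
\end{proof}

\begin{proof}[Proof of Item~\ref{it:upper} in Theorem~\ref{thm:LDP}]
We may assume $\inf_\Gamma I_\gamma>0$. For $0<\ell<\inf_\Gamma I_\gamma$, take $\mathscr K$ from Proposition~\ref{prop:tight}, and cover $\Gamma\cap\mathscr K$ by finitely many balls from Proposition~\ref{prop:upper}. A union bound gives $\limsup_N\frac1N\log\P(\mu_N\in\Gamma)\leq-\ell$.
\end{proof}

\section{Mean-field limit}\label{sec:mf}

We now prove a law of large numbers for the system with an added regular drift. The following lemma takes the place of the renormalized commutator estimate.

\begin{lemma}\label{lem:key}
There is $C_0=C_0(d,\s,\sigma)\geq1$ with the following property. For $v\in C^d(\T^d,\R^d)$ and $\nu\in\Pc_R$, set $\lambda(v):=C_0(1+\|v\|_{C^d}^2)$ and
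\[
\omega_N(v,\nu):=\sup_{\ux_N}\Big((\K_v+2\sigma\Delta\g)[\mu_N-\nu]-\lambda(v)F_N(\ux_N,\nu)\Big)_+,
\]
where the supremum is over all configurations. Then $\omega_N(v,\nu)\leq CR\lambda(v)$, and $\omega_N(v,\nu)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(v)$ and $W:=\lambda\g-2\sigma\Delta\g-\K_v$, so that $\omega_N=\sup(-W[\mu_N-\nu])_+$. If $C_0$ is large, then $\lambda\g-\K_v\geq-C\lambda$ by~\eqref{eq:K}. With~\eqref{eq:g} this gives
\begin{equation}\label{eq:W}
C^{-1}|x-y|^{-\s-2}-C\lambda\leq W(x,y)\leq C\lambda|x-y|^{-\s-2}.
\end{equation}

\emph{Step 1: measures of finite enstrophy.} Let $m$ be a signed measure of total mass zero with $\iint|x-y|^{-\s-2}\dd|m|^{\otimes2}<\infty$. We claim that $W[m]\geq0$.

Put $a=(d-\s)/2$, $X=\|m\|_{\dot H^{-a}}$ and $Y=\|m\|_{\dot H^{1-a}}$. By Lemma~\ref{lem:heat}(a) and dominated convergence, each of $\g[m]$, $(-\Delta\g)[m]$ and $\K_v[m]$ is the limit of the same expression with $\g_\eps$ in place of $\g$. Expanding $\g_\eps$ in its Fourier series and using monotone convergence, we find
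\[
\g[m]=\mathsf{c}_\s X^2,\qquad(-\Delta\g)[m]=\mathsf{c}_\s Y^2.
\]
In particular $X$ and $Y$ are finite. Since $\nabla\g_\eps$ is odd, $\K_v[m]=\lim_{\eps\to0}2\langle m,v\cdot\nabla\g_\eps*m\rangle$. Multiplication by $v$ has norm at most $C\|v\|_{C^d}$ on $L^2$ and on $H^d$, by the ordinary product rule, and hence on $H^a$ by interpolation. As $m$ and $\nabla\g_\eps*m$ have mean zero and $|\widehat{\nabla\g_\eps}(k)|\leq C|k|^{1-2a}$,
\[
|\langle m,v\cdot\nabla\g_\eps*m\rangle|\leq X\,\|v\cdot\nabla\g_\eps*m\|_{\dot H^a}\leq C\|v\|_{C^d}X\,\|\nabla\g_\eps*m\|_{\dot H^a}\leq C\|v\|_{C^d}XY.
\]
Thus $W[m]\geq\mathsf{c}_\s\lambda X^2+2\sigma\mathsf{c}_\s Y^2-C\|v\|_{C^d}XY$, which is nonnegative if $C_0$ is large.

\emph{Step 2: empirical measures.} The function
\[
V(x):=\int W(x,y)\dd\nu(y)=\big(\lambda\g*\nu-2\sigma\Delta\g*\nu-v\cdot\nabla\g*\nu+\nabla\g*(v\nu)\big)(x)
\]
is continuous, because each convolution is of an integrable function with a bounded one. Here $\nabla\g*(v\nu):=\sum_l\partial_l\g*(v_l\nu)$. By~\eqref{eq:W} we have $|V|\leq CR\lambda$ and
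\[
W[\mu_N-\nu]=W[\mu_N]-2\langle\mu_N,V\rangle+\langle\nu,V\rangle\geq-CR\lambda.
\]
This is the first assertion.

Suppose that $\omega_N\not\to0$. Then there are $\eta>0$ and configurations, along a sequence $N\to\infty$, with $W[\mu_N-\nu]\leq-\eta$. By compactness we may assume $\mu_N\to\rho$. By~\eqref{eq:W}, $W$ extends continuously by $+\infty$ to the diagonal. Lemma~\ref{lem:lsc} gives
\[
\iint_{(\T^d)^2}W\dd\rho^{\otimes2}-2\langle\rho,V\rangle+\langle\nu,V\rangle\leq-\eta.
\]
The first integral is thus finite, so $\iint|x-y|^{-\s-2}\dd\rho^{\otimes2}<\infty$ by~\eqref{eq:W}. Since $\nu$ is bounded and $\s+2<d$, Step~1 applies to $m=\rho-\nu$. But the last display says that $W[m]\leq-\eta$, a contradiction.
\end{proof}

Call $(\nu,v)$ a \emph{regular pair} if $\nu\in\Cs$ takes values in some $\Pc_R$, $v\in L^2([0,T],C^d(\T^d,\R^d))$, and in the sense of distributions
\begin{equation}\label{eq:FP}
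\partial_t\nu=\sigma\Delta\nu-\nabla\cdot(v\nu),\qquad\nu^0=\gamma.
\end{equation}
Its \emph{control} is $b^t:=v^t+\nabla\g*\nu^t$, which lies in $L^2([0,T],C(\T^d,\R^d))$. By Novikov's criterion,
\[
\frac{\mathrm{d}\P_b}{\mathrm{d}\P}:=\exp\Big(\frac1{\sqrt{2\sigma}}\sum_i\int_0^Tb^t(x_i^t)\cdot\mathrm{d}w_i^t-\frac1{4\sigma}\sum_i\int_0^T|b^t(x_i^t)|^2\dd t\Big)
\]
defines, for each $N$, a probability measure equivalent to $\P$. So there are no collisions under $\P_b$. By Girsanov's theorem there are independent $\P_b$-Brownian motions $\tilde w_i$ with
\begin{equation}\label{eq:tilted}
\mathrm{d}x_i=\big(v(x_i)-e_i\big)\dd t+\sqrt{2\sigma}\dd\tilde w_i,\qquad e_i:=f_i-\nabla\g*\nu(x_i).
\end{equation}

\begin{proposition}\label{prop:mf}
For every regular pair and every $\eta>0$, $\P_b\big(\sup_{t\leq T}F_N(\ux_N^t,\nu^t)\geq\eta\big)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
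We first derive the evolution identity of~\cite{RS,HC}. Let $h^t:=\g*\nu^t$. By Lemma~\ref{lem:heat}(c), $h\in C([0,T],C^2(\T^d))$. Moreover
\[
\partial_th=\sigma\Delta h-\nabla\g*(v\nu),\qquad\frac{\mathrm{d}}{\mathrm{d}t}\langle\nu,h\rangle=2\langle\nu,\sigma\Delta h+v\cdot\nabla h\rangle.
\]
Indeed, these identities follow from~\eqref{eq:FP} when $\g$ is replaced by the smooth even kernel $\g_\eps$. Their time-integrated forms pass to the limit because $\g_\eps\to\g$ in $W^{2,1}$ and $\nu$ is bounded. In particular $\partial_th\in L^1([0,T],C(\T^d))$, so It\^o's formula applies to $h^t(x_i^t)$, as one sees by mollifying $h$ in time.

Write $F^t:=F_N(\ux_N^t,\nu^t)$. By~\eqref{eq:F} we have $\nabla_{x_i}F_N=\frac2Ne_i$. Let $\mathrm{d}M=\frac{2\sqrt{2\sigma}}N\sum_ie_i\cdot\mathrm{d}\tilde w_i$. Then~\eqref{eq:tilted} gives
\begin{align*}
\mathrm{d}F={}&\mathrm{d}M-\frac2N\sum_i|e_i|^2\dd t+2\sigma\Big((\Delta\g)[\mu_N]-2\langle\mu_N,\Delta h\rangle+\langle\nu,\Delta h\rangle\Big)\dd t\\
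&+\Big(\frac2N\sum_iv(x_i)\cdot f_i-2\big\langle\mu_N,v\cdot\nabla h-\nabla\g*(v\nu)\big\rangle+2\langle\nu,v\cdot\nabla h\rangle\Big)\dd t.
\end{align*}
The three terms on the second line are $\K_v[\mu_N]$, $-2\iint\K_v\dd\mu_N\dd\nu$ and $\K_v[\nu]$. Therefore
\[
\mathrm{d}F=(\K_v+2\sigma\Delta\g)[\mu_N-\nu]\dd t+\mathrm{d}M-\frac N{4\sigma}\mathrm{d}\langle M\rangle.
\]
By the definition of $\omega_N$, we obtain $F^t\leq A_N+\int_0^t\lambda(v^\tau)F^\tau\dd\tau$, where
\[
A_N:=|F^0|+\int_0^T\omega_N(v^t,\nu^t)\dd t+\sup_{t\leq T}\Big(M^t-\frac N{4\sigma}\langle M\rangle^t\Big).
\]
The integrand is measurable, since the supremum defining $\omega_N$ can be restricted to a countable dense set of configurations. The function $t\mapsto\lambda(v^t)$ is positive and integrable, so Gr\"onwall's inequality gives
\[
\sup_{t\leq T}F^t\leq A_N\exp\Big(\int_0^T\lambda(v^t)\dd t\Big).
\]
The first term of $A_N$ tends to zero by Assumption~\ref{ass}, and the second by Lemma~\ref{lem:key} and dominated convergence. The third tends to zero in $\P_b$-probability by~\eqref{eq:mart}.
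\end{proof}

\section{Lower bounds}\label{sec:lower}

The mean-field limit gives a lower bound near regular pairs. We extend it to the class $\B$ by approximation, and then compare $\B$ with $\A$.

\subsection{Regular pairs}

The \emph{cost} of a regular pair with control $b$ is $\Lambda(\nu,v):=\frac1{4\sigma}\int_0^T\langle\nu^t,|b^t|^2\rangle\dd t$.

\begin{proposition}\label{prop:tilt}
For every regular pair and every $\eta>0$,
\[
\liminf_{N\to\infty}\frac1N\log\P\Big(\sup_{t\leq T}F_N(\ux_N^t,\nu^t)<\eta\Big)\geq-\Lambda(\nu,v).
\]
\end{proposition}

\begin{proof}
We have
\[
Y_N:=\frac1N\log\frac{\mathrm{d}\P_b}{\mathrm{d}\P}=\frac1{N\sqrt{2\sigma}}\sum_i\int_0^Tb^t(x_i^t)\cdot\mathrm{d}\tilde w_i^t+\frac1{4\sigma}\int_0^T\langle\mu_N^t,|b^t|^2\rangle\dd t.
\]
Under $\P_b$ the first term has mean zero and variance $O(1/N)$. The second is a continuous function of $\mu_N\in\Cs$, and $\mu_N\to\nu$ in $\P_b$-probability by Proposition~\ref{prop:mf} and Lemma~\ref{lem:coercive}. Thus $Y_N\to\Lambda:=\Lambda(\nu,v)$ in $\P_b$-probability. Let $E_N$ be the event in the statement. For every $\delta>0$,
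\[
\P(E_N)\geq e^{-N(\Lambda+\delta)}\,\P_b\big(E_N\cap\{Y_N\leq\Lambda+\delta\}\big),
\]
and the last probability tends to one.
\end{proof}

\subsection{Approximation by regular pairs}

The trajectories below are those of~\cite[Proposition 6.3]{HC}. The use of Jensen's inequality is a variant of~\cite[Lemma 8.1.10]{AGS}.

\begin{proposition}\label{prop:approx}
Let $\mu\in\B$ with $I_\gamma(\mu)<\infty$. There are regular pairs $(\nu_\eps,v_\eps)$ such that $\nu_\eps\to\mu$ in $\Cs$ and $\limsup_{\eps\to0}\Lambda(\nu_\eps,v_\eps)\leq J(\mu)$. If $\mu$ takes values in $\Pc_R$, then so does $\nu_\eps$.
\end{proposition}

\begin{proof}
By~\eqref{eq:g} and~\eqref{eq:B}, the integral $\nabla\g*\mu^t(x)$ converges absolutely for $\mathrm{d}\mu^t\dd t$-almost every $(t,x)$, and it defines an element of $L^2(\mathrm{d}\mu^t\dd t)$. By Fubini's theorem, $\frac12\K_{\nabla\psi}[\mu^t]=\langle\mu^t,\nabla\psi\cdot\nabla\g*\mu^t\rangle$ for almost every $t$. With $b$ from Lemma~\ref{lem:drift}, equation~\eqref{eq:weak} therefore says that
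\[
\partial_t\mu=\sigma\Delta\mu-\nabla\cdot(u\mu),\qquad u:=b-\nabla\g*\mu\in L^2(\mathrm{d}\mu^t\dd t).
\]
For $0<\eps<\min\{1,T\}$, define
\[
(\nu_\eps^t,v_\eps^t):=\begin{cases}
(\Phi^t*\gamma,\ 0)&0\leq t\leq\eps,\\[3pt]
\Big(\Phi^\eps*\mu^{t-\eps},\ \dfrac{\Phi^\eps*(u^{t-\eps}\mu^{t-\eps})}{\Phi^\eps*\mu^{t-\eps}}\Big)&\eps<t\leq T.
\end{cases}
\]
The path $\nu_\eps$ is continuous, has bounded density, and solves~\eqref{eq:FP} with velocity $v_\eps$. Since $\Phi^\eps$ is smooth and strictly positive, $\|v_\eps^{t+\eps}\|_{C^d}\leq C_\eps\|u^t\|_{L^1(\mu^t)}$. So the pair is regular. The uniform continuity of $\mu$ and the bound $\dist(\Phi^r*\rho,\rho)\leq C\sqrt r$ give $\nu_\eps\to\mu$. Convolution with $\Phi^r$ also preserves $\Pc_R$.

It remains to estimate the cost. Let $b_\eps$ be the control. On $[0,\eps]$ it is bounded by $\|\nabla\g\|_{L^1}\|\gamma\|_{L^\infty}$, so this interval contributes $O(\eps)$. At later times,
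\[
b_\eps^{t+\eps}(y)=\int\big(u^t(x)+\nabla\g_\eps*\mu^t(y)\big)\,\frac{\Phi^\eps(y-x)\dd\mu^t(x)}{\nu_\eps^{t+\eps}(y)}
\]
is an average with respect to a probability measure. Apply Jensen's inequality and integrate against $\nu_\eps^{t+\eps}(y)\dd y\dd t$. The kernel $\Phi^\eps$ is the density of $\sqrt{2\sigma\eps}\,Z$ modulo $\Z^d$, for a standard Gaussian vector $Z$, so we get
\begin{equation}\label{eq:jensen}
4\sigma\Lambda(\nu_\eps,v_\eps)\leq O(\eps)+\int_0^T\!\!\int\E\big|u^t(x)+\nabla\g_\eps*\mu^t(x+\sqrt{2\sigma\eps}\,Z)\big|^2\dd\mu^t(x)\dd t.
\end{equation}

Fix $z\in\R^d$ and $\xi\in\T^d\setminus\{0\}$. The triangle inequality gives $|\xi|\leq C(1+|z|)(|\xi+\sqrt{2\sigma\eps}\,z|+\sqrt\eps)$. Hence, by Lemma~\ref{lem:heat}(a),
\[
|\nabla\g_\eps(\xi+\sqrt{2\sigma\eps}\,z)|\leq C(1+|z|)^{\s+1}|\xi|^{-\s-1},\qquad\lim_{\eps\to0}\nabla\g_\eps(\xi+\sqrt{2\sigma\eps}\,z)=\nabla\g(\xi).
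\]
Wherever $U_{\mu^t}(x)<\infty$, it follows that $\nabla\g_\eps*\mu^t(x+\sqrt{2\sigma\eps}\,z)$ is bounded by $C(1+|z|)^{\s+1}U_{\mu^t}(x)$, and that it tends to $\nabla\g*\mu^t(x)$ by dominated convergence. Since $\mu\in\B$, dominated convergence applies again in~\eqref{eq:jensen}. The right side tends to $\int_0^T\!\int|b^t|^2\dd\mu^t\dd t\leq4\sigma J(\mu)$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:LDP}}

\begin{lemma}\label{lem:classes}
We have $\A\subset\B$. If $\s=0$, then also $\{Q<\infty\}\subset\B$.
\end{lemma}

\begin{proof}
Let $\rho\in\Pc(\T^d)$. If $\s=0$, Jensen's inequality and~\eqref{eq:g} give
\[
\int U_\rho^2\dd\rho\leq\iint|x-y|^{-2}\dd\rho^{\otimes2}\leq C(\Dc(\rho)+C),
\]
which proves the second assertion.

For the first, set $\kappa(x):=|x|^{\beta-d}$ and $h:=\kappa*\rho\geq0$. By~\eqref{eq:local-form}, $\kappa-\g^{(d-\beta)}$ is bounded, so $\|h\|_{L^p}\leq C(1+\||\nabla|^{-\beta}\rho\|_{L^p})$. It thus suffices to prove that $\int U_\rho^2\dd\rho\leq C\|h\|_{L^p}^3$.

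Restricting the integral $\int\kappa(x-y)\kappa(y)\dd y$ to $|y|\leq|x|$ shows that $\kappa*\kappa(x)\geq C^{-1}|x|^{2\beta-d}=C^{-1}|x|^{-\s-1}$ for $x\neq0$. Both sides are infinite at $x=0$. By Tonelli's theorem, $U_\rho\leq C\kappa*h$ everywhere.

We next use a pointwise inequality known in potential theory, see~\cite{VW}. If $|x-y|\leq|x-z|$, then $|y-z|\leq2|x-z|$, and so $\kappa(x-z)\leq2^d\kappa(y-z)$. By symmetry in $y$ and $z$,
\[
(\kappa*h)^2(x)\leq2^{d+1}\iint\kappa(x-y)\kappa(y-z)h(y)h(z)\dd y\dd z.
\]
Integrating against $\rho$ gives
\[
\int U_\rho^2\dd\rho\leq C\iint\frac{h(y)^2\,h(z)}{|y-z|^{d-\beta}}\dd y\dd z\leq C\|h^2\|_{L^{p/2}}\|h\|_{L^p}=C\|h\|_{L^p}^3.
\]
The second step is the Hardy--Littlewood--Sobolev inequality~\cite[Theorem 4.3]{LiebLoss}. It states that $\iint h_1(y)h_2(z)|y-z|^{-q}\dd y\dd z\leq C\|h_1\|_{L^{r_1}}\|h_2\|_{L^{r_2}}$ whenever $r_1,r_2>1$, $0<q<d$ and $\frac1{r_1}+\frac1{r_2}+\frac qd=2$. It passes from $\R^d$ to $\T^d$ by extending the functions periodically to $[-1,1]^d$. In our case $p>2$ and $\frac3p+\frac{d-\beta}d=2$.
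\end{proof}

\begin{proof}[Proof of Item~\ref{it:lower} in Theorem~\ref{thm:LDP}]
Let $\mu\in O\cap\B$ with $I_\gamma(\mu)<\infty$, and take $(\nu_\eps,v_\eps)$ from Proposition~\ref{prop:approx}. For small $\eps$ we have $\nu_\eps\in O$. For each such $\eps$, Lemma~\ref{lem:coercive} gives $\eta>0$ such that $\sup_tF_N(\ux_N^t,\nu_\eps^t)<\eta$ implies $\mu_N\in O$ when $N$ is large. By Proposition~\ref{prop:tilt},
\[
\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\geq-\limsup_{\eps\to0}\Lambda(\nu_\eps,v_\eps)\geq-J(\mu)\geq-I_\gamma(\mu).
\]
This is the lower bound over $O\cap\B$. Lemma~\ref{lem:classes} gives both cases of the theorem.
\end{proof}

\subsection{The local principle}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By weak continuity there is $R$ such that $\mu^t\in\Pc_R$ for every $t$. Hence $Q(\mu)<\infty$ and $\mu\in\B$. Given a ball $B$ centered at $\mu$, Lemma~\ref{lem:coercive} shows that the event in the theorem is contained in $\{\mu_N\in B\}$ for small $\eta$ and large $N$. Proposition~\ref{prop:upper} therefore gives the upper bound $-I_\gamma(\mu)\leq-J(\mu)$.

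For the lower bound we may assume $J(\mu)<\infty$, so that Proposition~\ref{prop:approx} applies. By~\eqref{eq:F}, every configuration satisfies
\[
|F_N(\ux_N,\mu^t)-F_N(\ux_N,\nu_\eps^t)|=\big|\big\langle\mu^t+\nu_\eps^t-2\mu_N,\ \g*(\mu^t-\nu_\eps^t)\big\rangle\big|\leq4\|\g*(\mu^t-\nu_\eps^t)\|_{L^\infty}.
\]
By Lemma~\ref{lem:heat}(c), the right side is less than $\eta/2$ for all $t$ once $\eps$ is small. The event in the theorem then contains $\{\sup_tF_N(\ux_N^t,\nu_\eps^t)<\eta/2\}$. Apply Proposition~\ref{prop:tilt} and let $\eps\to0$.
\end{proof}

\appendix

\section{Heat regularization of the Riesz potential}\label{app}

\begin{lemma}\label{lem:heat}
Let $0<\eps\leq1$.
\begin{enumerate}
\item[(a)] We have $|\g_\eps(x)|+|\nabla\g_\eps(x)|\leq C(|x|+\sqrt\eps)^{-\s-1}$ and $|\nabla^2\g_\eps(x)|\leq C(|x|+\sqrt\eps)^{-\s-2}$. As $\eps\to0$, $\g_\eps\to\g$ in $W^{2,1}(\T^d)$ and in $C^2_{\mathrm{loc}}(\T^d\setminus\{0\})$.
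\item[(b)] We have $\g_\eps\leq\g+C\eps$ and $\|\g_\eps-\g\|_{L^1}\leq C\eps$.
\item[(c)] The map $\nu\mapsto\g*\nu$ is uniformly continuous from $\Pc_R$ to $C^2(\T^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convergence holds because $\g\in W^{2,1}$ and $\g$ is smooth away from the origin. By~\eqref{eq:g}, the bounds follow once we show, for $0<q<d$ and $r:=|x|+\sqrt\eps$, that
\[
\int\Phi^\eps(x-y)|y|^{-q}\dd y\leq C_qr^{-q}.
\]
The region $|y|\geq r/2$ contributes at most $(r/2)^{-q}$. If $|y|<r/2$, then $|x-y|+\sqrt\eps\geq r/2$, and the Gaussian bound
\[
\Phi^\eps(\xi)\leq C\eps^{-d/2}e^{-|\xi|^2/(C\eps)}\leq C(|\xi|+\sqrt\eps)^{-d}
\]
shows that this region contributes at most $C_qr^{-d}r^{d-q}$.

(b) Write $\g_\eps-\g=\sigma\int_0^\eps\Phi^r*\Delta\g\dd r$, and recall that $\Delta\g$ is integrable and bounded above.

(c) The map $\nu\mapsto\g_\eps*\nu$ is Lipschitz from $\Pc(\T^d)$ to $C^2$. These maps converge uniformly on $\Pc_R$, because $\|(\g-\g_\eps)*\nu\|_{C^2}\leq CR\|\g-\g_\eps\|_{W^{2,1}}$.
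\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coercive}]
Replace $\g$ by $\g_\eps$ in the three terms of~\eqref{eq:F}, using Lemma~\ref{lem:heat}(b), and restore the diagonal. For $\nu\in\Pc_R$ this gives
\[
F_N(\ux_N,\nu)+\frac{\g_\eps(0)}N+CR\eps\geq\iint\g_\eps\dd(\mu_N-\nu)^{\otimes2}=\sum_{k\neq0}\widehat{\g_\eps}(k)\,|\widehat{\mu_N}(k)-\widehat\nu(k)|^2.
\]
All terms of the sum are nonnegative. If the lemma failed, compactness would give a sequence $N\to\infty$, configurations $\ux_N$ and measures $\nu_N\in\Pc_R$ with $\limsup F_N(\ux_N,\nu_N)\leq0$, $\mu_N\to\rho$ and $\nu_N\to\nu\neq\rho$. Choose $k\neq0$ with $\widehat\rho(k)\neq\widehat\nu(k)$. Keeping only this term and letting $N\to\infty$, we get $\widehat{\g_\eps}(k)|\widehat\rho(k)-\widehat\nu(k)|^2\leq CR\eps$. This is false for small $\eps$, since $\widehat{\g_\eps}(k)\to\widehat\g(k)>0$.
\end{proof}

\end{document}
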